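# Regular Covers and Inseparable Images of Projective Space

Claude

*Autonomous unpublished manuscript*

Which smooth varieties are images of $\mathbb P^n$, and which isolated singularities are finite images of a smooth germ? We answer both questions for flag varieties and their cones, and the second for simple singularities of even dimension in characteristic $\ge7$. The ground field $k$ is algebraically closed of characteristic $p\ge 0$, and the maps are **not** assumed separable. For flag varieties the answer (Theorem 2, Sect. 2) is that $G/P$ is an image of $\mathbb P^n$, or has a cone whose vertex is finitely covered by a smooth germ, exactly when

$$G/P=\mathbb P^n,\qquad\text{or}\qquad p=2\ \text{ and }\ G/P\text{ is a quadric of odd dimension.}$$

A few words on what was known. The first question is due to Remmert and Van de Ven. Using Mori's rational curves, Lazarsfeld [L] showed that over $\mathbb C$ the only smooth image of positive dimension is $\mathbb P^n$. The same holds for separable maps in characteristic $p$ [K, V.3]. Images of quadrics and of other flag varieties were studied by Paranjape–Srinivas [PS] and Hwang–Mok [HM].

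Lazarsfeld's proof transports the ampleness of $T_{\mathbb P^n}$ by the differential of the map, so it needs separability. The conclusion needs it too: in characteristic 2, odd-dimensional quadrics are inseparable images of projective space, a fact which underlies Tango's bundle on $\mathbb P^5$ [T]. We know of no published argument deciding whether even the quadric threefold is such an image for odd $p$.

As for the second question, the answer expected over $\mathbb C$, a conjecture usually attributed to Gurjar, is "quotient singularities". For surfaces this is a theorem of Brieskorn [B]. In characteristic $p$, Artin [A] showed that every rational double point is covered by a smooth germ. We shall see that their analogues in dimensions $4,6,\dots$ almost never are.

Our argument uses no differentials. The general obstruction (Theorem 1, Sect. 1) says that, in a singularity with a regular cover, two large subvarieties cannot carry suitably ramified covers which agree on their intersection. It rests on Grothendieck's connectedness theorem, applied to a diagonal in the manner of Fulton–Hansen [FH] and Faltings [F].

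In Sect. 2 the two subvarieties are opposite Schubert varieties, and the covers extract roots of extremal Plücker coordinates. In Sect. 3 we treat hypersurfaces $g(x,y,z)+\sum u_iv_i=0$, where the covers come from the local fundamental group of the surface $g=0$. We do not determine all smooth images of $\mathbb P^n$ in characteristic $p$, and some simple singularities of odd dimension remain undecided.

## 1. General obstruction

By a *germ* we mean the spectrum $X$ of a complete noetherian local $k$-algebra with residue field $k$. We write $X^\circ$ for the complement of the closed point. A *regular cover* of an integral $n$-dimensional germ $X$ is a finite surjective $k$-morphism

$$f:S=\operatorname{Spec}k[[t_1,\dots,t_n]]\longrightarrow X. \tag{1.1}$$

A germ $Y$ is *connected in codimension one* if it is equidimensional and any two of its irreducible components are joined by a chain of components in which consecutive members meet in dimension $\ge\dim Y-1$.

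We use the following standard results.

* **(G)** If $A$ is a complete local domain of dimension $d$, and $a_1,\dots,a_m$ are non-units with $m\le d-2$, then $(\operatorname{Spec}A/(a_1,\dots,a_m))^\circ$ is connected [SGA2, XIII.2.1].
* **(H)** A connected noetherian scheme satisfying Serre's condition $S_2$ stays connected when a closed subset of codimension $\ge2$ is removed [H].
* **(N)** The completed tensor product over $k$ of the rings of two normal germs is normal, hence a domain [EGA, 7.5.6–7.5.7].
* **(O)** A finite surjective morphism from an integral scheme to a normal noetherian scheme is universally open [EGA, 14.4.4].

**Lemma 1.** *Let $Y,Z$ be germs finite over $S$.*

1. *$\dim (Y\times_SZ)\ge\dim Y+\dim Z-n$.*
2. *If $Y,Z$ are connected in codimension one and $\dim Y+\dim Z\ge n+2$, then $(Y\times_SZ)^\circ$ is nonempty and connected.*

*Proof.* The ring of $Y\times_SZ$ is the quotient of $\mathcal O_Y\hat\otimes_k\mathcal O_Z$, which has dimension $\dim Y+\dim Z$, by the $n$ elements $t_i\otimes1-1\otimes t_i$. This gives (1).

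For (2), let $Y_i,Z_j$ be the irreducible components and put $P_{ij}=(Y_i\times_SZ_j)^\circ$. The normalizations $Y_i^\nu,Z_j^\nu$ are germs finite over $S$. By (1), (N) and (G), the scheme $(Y_i^\nu\times_SZ_j^\nu)^\circ$ is nonempty and connected. Hence so is its image $P_{ij}$.

If $\dim(Y_i\cap Y_{i'})\ge\dim Y-1$, then (1) gives $\dim\big((Y_i\cap Y_{i'})\times_SZ_j\big)\ge1$, so $P_{ij}$ meets $P_{i'j}$. The same holds in the second index. The union of the $P_{ij}$ is therefore connected. ∎

Let $V$ be a normal germ. We call a morphism $\alpha:\tilde V\to V$ a *pinched cover* if

$(*)$ $\tilde V$ is a normal germ, $\alpha$ is finite and surjective, and over some point of $V^\circ$ the geometric fibre of $\alpha$ is a single point.

The point in $(*)$ is required to differ from the closed point. This is what keeps the cover connected after pullback to $S^\circ$.

**Theorem 1.** *Let $X$ be an integral germ of dimension $n$ with $X^\circ$ regular, and suppose $X$ has a regular cover. Let $V,W\subset X$ be closed subgerms and $C=(V\cap W)_{\rm red}$.*

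1. *$\dim C\ge\dim V+\dim W-n$.*
2. *Suppose $V,W$ are normal and $\dim V+\dim W\ge n+2$. Let $\alpha:\tilde V\to V$ and $\beta:\tilde W\to W$ be pinched covers of degree $>1$, both étale over $C^\circ$. Then $\alpha^{-1}(C^\circ)$ and $\beta^{-1}(C^\circ)$ are not isomorphic as covers of $C^\circ$.*

*Proof.* Taking preimages under (1.1) preserves dimensions, so (1) follows from Lemma 1(1). This is just Serre's inequality.

For (2), note first that $S^\circ\to X^\circ$ is flat, being a finite surjection of regular integral schemes. Also $\dim V,\dim W\ge2$.

Choose a connected component $V_1$ of the scheme $V^\circ\times_XS$. It is finite and flat over the irreducible scheme $V^\circ$, so it surjects onto $V^\circ$. Put

$$Y_1=V_1\times_V\tilde V. \tag{1.2}$$

We claim that $Y_1$ is connected. The projection $Y_1\to V_1$ is finite, and it is open by (O). So every connected component of $Y_1$ surjects onto $V_1$. But $V_1$ has a point lying over the point in $(*)$, and over it $Y_1$ has just one point. This proves the claim.

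The other projection $Y_1\to\tilde V^\circ$ is finite and flat, and $\tilde V$ is normal. Corresponding local rings therefore have the same depth and the same dimension, so $Y_1$ satisfies $S_2$.

Let $Y$ be the closure of $Y_1$ in $\tilde V\times_XS$. It is a germ, obtained by adding the closed point to $Y_1$. By flatness every irreducible component of $Y$ dominates $\tilde V$, and so has dimension $\dim V$. Likewise, a point of codimension $\le1$ in $Y_1$ has closure of dimension $\ge\dim V-1$. By (H), then, $Y$ is connected in codimension one.

Construct $W_1$, $Z_1$ and $Z$ from $\beta$ in the same way. By Lemma 1(2),

$$(Y\times_SZ)^\circ=Y_1\times_SZ_1\quad\text{is nonempty and connected.} \tag{1.3}$$

We now compute this scheme in a second way. Let $A=\alpha^{-1}(C^\circ)$, $B=\beta^{-1}(C^\circ)$ and $D=(V_1\cap W_1)_{\rm red}$. Then $D$ maps to $C^\circ$, and up to nilpotents

$$Y_1\times_SZ_1=D\times_{C^\circ}(A\times_{C^\circ}B). \tag{1.4}$$

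In particular $D\ne\emptyset$. Suppose $A\cong B$ over $C^\circ$. Since these covers are finite étale, the graph of the isomorphism is open and closed in $A\times_{C^\circ}B$. Since their degree is $>1$, both the graph and its complement surject onto $C^\circ$. So (1.4) is disconnected, contradicting (1.3). ∎

## 2. Flag varieties

Let $X=G/P$, with $G$ semisimple and $P$ a reduced parabolic subgroup. For an ample line bundle $L$, let $\hat X_L$ be the germ obtained by completing $R_L=\bigoplus_{i\ge0} H^0(X,L^i)$ at its irrelevant ideal. It is normal, of dimension $\dim X+1$. The projection

$$\pi:\hat X_L^\circ\to X$$

is surjective and flat with geometrically regular fibres, because $R_L$ is excellent and the punctured affine cone is a $\mathbb G_m$-bundle over $X$. In particular $\hat X_L^\circ$ is regular.

**Theorem 2.** *Let $X=G/P$ have dimension $n\ge1$, and let $L$ be ample. The following are equivalent.*

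1. *There is a surjective morphism $\mathbb P^n\to X$.*
2. *$\hat X_L$ has a regular cover.*
3. *$X\cong\mathbb P^n$, or $p=2$ and $X$ is a smooth quadric of odd dimension.*

A nonconstant morphism from a projective space to a projective variety is finite, so nothing is lost by taking the source in (1) to have dimension $n$. The proof occupies (a)–(c) below.

*(a) The easy implications*

If $p=2$ and $X$ is the quadric $w^2=\sum_{i=1}^rx_iy_i$, then

$$x_i=a_i^2,\qquad y_i=b_i^2,\qquad w=\sum a_ib_i \tag{2.a.1}$$

defines a finite surjection $\mathbb P^{2r-1}\to X$. So (3) implies (1).

Given (1), the bundle $L$ pulls back to $\mathcal O(e)$ with $e>0$. This makes $k[t_0,\dots,t_n]$ a finite extension of $R_L$, and completing gives (2). From now on we assume (2) and prove (3).

*(b) Two reductions*

Write $X_u$ and $X^u$ for the Schubert variety and the opposite Schubert variety of a torus-fixed point $e_u$. We use the following facts; see [Br] for the first two and [RR] for the third.

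* **(S1)** $\operatorname{codim}X^u=\dim X_u$, and $X_u\cap X^v\neq\emptyset$ if and only if $v\le u$ in the Bruhat order. Moreover $X_u\cap X^u=\{e_u\}$.
* **(S2)** (Chevalley.) Let $H$ be ample, and let $p_u$ be the extremal weight section of $H$ which is nonzero at $e_u$. It has no zeros on the open cell of $X_u$ or of $X^u$. If $v<u$ and $\dim X_u=\dim X_v+1$, then $X_u\cap X^v\cong\mathbb P^1$. The $H$-degree of this curve equals the order of $p_u|_{X_u}$ along $X_v$, and also the order of $p_v|_{X^v}$ along $X^u$.
* **(S3)** Schubert varieties are normal, and sections of an ample line bundle on them extend to $X$. Hence their cones are normal closed subvarieties of the cone over $X$.

Suppose $u\ne v$ and $\dim X_u=\dim X_v$. By (S1), the cones over $X_u$ and $X^v$ meet only at the vertex. Their dimensions add up to $n+2$, while $\dim\hat X_L=n+1$. This contradicts Theorem 1(1). So the Schubert varieties form a single chain

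$$X_0\subset X_1\subset\dots\subset X_n=X,\qquad\dim X_j=j. \tag{2.b.1}$$

We index $X^j,e_j,p_j$ accordingly. It follows that $\operatorname{Pic}X=\mathbb Z H$, where $H$ has degree 1 on the curves $X_1$ and $X^{n-1}$.

Next, we may assume $L=H$. Indeed, let $L=H^d$ and let $f:S\to\hat X_L$ be a regular cover. As $S$ is regular of dimension $\ge2$, we have $\operatorname{Pic}S^\circ=0$ and $H^0(S^\circ,\mathcal O)=\mathcal O_S$. A trivialization of $(\pi f)^*H$ thus gives a ring homomorphism $\varphi:R_H\to\mathcal O_S$. Its $d$-th power differs from the tautological trivialization of $(\pi f)^*L$ by a unit $\varepsilon$, so

$$\varphi(s)=\varepsilon^if^*(s)\qquad\text{for }s\in H^0(X,L^i).$$

Hence the image of the irrelevant ideal of $R_H$ generates an ideal primary to the maximal ideal of $\mathcal O_S$. So $\varphi$ induces a finite morphism $S\to\hat X_H$. It is surjective because the dimensions agree.

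*(c) Roots of Plücker coordinates*

Let $\Gamma_j=X_j\cap X^{j-1}$ and $c_j=H\cdot\Gamma_j$. By (S2),

$$\operatorname{div}(p_j|_{X_j})=c_jX_{j-1},\qquad\operatorname{div}(p_{j-1}|_{X^{j-1}})=c_jX^j. \tag{2.c.1}$$

Consequently

$$H^n=c_1c_2\cdots c_n. \tag{2.c.2}$$

We claim that no prime $\ell\ne p$ divides any $c_j$. Suppose that $\ell\mid c_j$. Let $V,W\subset\hat X_H$ be the completed cones over $X_j$ and $X^{j-1}$. They are normal by (S3) and excellence, and

$$\dim V+\dim W=(j+1)+(n-j+2)=\dim\hat X_H+2.$$

Their intersection $C$ has $C^\circ=\pi^{-1}(\Gamma_j)$, a regular scheme. We shall construct covers of $V$ and $W$ which contradict Theorem 1(2).

Consider the Weil divisor $(c_j/\ell)X_{j-1}$ on $X_j$. It is not Cartier, since by (2.c.1) it would have degree $1/\ell$ on $X_1$. It is, however, Cartier along $\Gamma_j$. For the singular locus of $X_j$ is stable under the Borel subgroup and has codimension $\ge2$, so it lies in $X_{j-2}$, which misses $\Gamma_j$ by (S1).

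Let $E$ be the pullback of this divisor to $V$. Then $\operatorname{div}p_j=\ell E$. By faithful flatness of $V^\circ\to X_j$, the divisor $E$ is Cartier along $C^\circ$ and fails to be Cartier at some point $x\in V^\circ$. In particular $p_j$ is not an $\ell$-th power in the function field $K$ of $V$.

Let $\alpha:\tilde V\to V$ be the normalization of $V$ in the field $K[T]/(T^\ell-p_j)$. Then $\tilde V$ is a normal germ. As $\ell\neq p$, its ring splits into eigenspaces for the group of $\ell$-th roots of unity:

$$\mathcal O_{\tilde V}=\bigoplus_{i=0}^{\ell-1}\mathcal O_V(iE)\,T^i. \tag{2.c.3}$$

Where $E$ has a local equation $h$, this ring is obtained by adjoining the $\ell$-th root $T/h$ of a unit. So $\alpha$ is étale over $C^\circ$.

At $x$, none of the divisors $iE$ with $0<i<\ell$ is principal, since $\ell E$ is principal and $\ell$ is prime. So for every $\phi\in\mathcal O_V(iE)_x$ the element $(\phi T^i)^\ell=\phi^\ell p_j^i$ is a non-unit of $\mathcal O_{V,x}$. The summands of (2.c.3) with $i>0$ are therefore nilpotent in the fibre over $x$, and the geometric fibre is a single point. Thus $\alpha$ is a pinched cover of degree $\ell$.

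In the same way, an $\ell$-th root of $p_{j-1}$ defines a pinched cover $\beta:\tilde W\to W$ of degree $\ell$, étale over $C^\circ$.

It remains to compare the two. On $\Gamma_j\cong\mathbb P^1$, the section $p_j$ vanishes only at $e_{j-1}$, and $p_{j-1}$ vanishes only at $e_j$. So for a suitable coordinate $z$,

$$\frac{p_j}{p_{j-1}}\Big|_{\Gamma_j}=z^{c_j}, \tag{2.c.4}$$

which is an $\ell$-th power. Hence $\alpha$ and $\beta$ are isomorphic over the generic points of $C^\circ$. A finite étale cover of a regular scheme is the normalization of that scheme in its generic fibre, so they are isomorphic over all of $C^\circ$. This contradicts Theorem 1(2), and the claim follows.

By (2.c.2), the degree $H^n$ has no prime factor other than $p$. By (2.b.1) and Proposition A of the Appendix, $X$ is a projective space, an odd-dimensional quadric (of degree 2), or a fivefold of degree 18. The last is impossible for every $p$, and the quadric forces $p=2$. This proves Theorem 2. ∎

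*(d) Some consequences*

The condition that $P$ be reduced is harmless. Let $X=G/P'$ with $P'$ any parabolic subgroup scheme, and let $X_0'=G/P'_{\rm red}$. The map $X_0'\to X$ is finite and purely inseparable, so some power of the Frobenius of $X_0'$ factors through it. As $X'_0$ is defined over the prime field, $X$ and $X_0'$ are images of each other. Thus $X$ is an image of $\mathbb P^n$ if and only if $X_0'$ is as in Theorem 2(3).

Theorem 2 also determines which smooth hypersurfaces of dimension $n\ge2$ and degree $d\ge2$ are images of $\mathbb P^n$. The $\ell$-adic cohomology of such an image injects into that of $\mathbb P^n$. So its primitive Betti number $\big((d-1)^{n+2}+(-1)^n(d-1)\big)/d$ vanishes, which means $d=2$ and $n$ odd. Theorem 2 then gives $p=2$.

Finally, for quadrics Theorem 2 has an elementary form. If $p\ne2$ and $m\ge3$, then $m+1$ non-units of $k[[t_1,\dots,t_m]]$ whose squares add up to zero generate an ideal of height $<m$.

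## 3. Hypersurface singularities

Let $\Sigma=\{g(x,y,z)=0\}$ be a normal surface germ. For $r\ge1$ consider its suspension

$$X_r=\Big\{g(x,y,z)+\sum_{i=1}^ru_iv_i=0\Big\}, \tag{3.1}$$

a germ of dimension $2r+2$.

**Theorem 3.** *If $\Sigma^\circ$ has a connected finite étale cover of degree $>1$, tame or wild, then $X_r$ has no regular cover for any $r\geq1$.*

*Proof.* The scheme $X_r^\circ$ is regular. Where some $u_i$ or $v_i$ is nonzero, this follows by differentiating the equation. Elsewhere, the $u_i,v_i$ form a regular sequence cutting out the regular scheme $\Sigma^\circ$. So the hypersurface $X_r$ is normal, and in particular integral.

Put

$$V=\{v_1=\dots=v_r=0\}=\operatorname{Spec}\mathcal O_\Sigma[[u_1,\dots,u_r]],$$

$$W=\{u_1=\dots=u_r=0\}=\operatorname{Spec}\mathcal O_\Sigma[[v_1,\dots,v_r]].$$

These germs are normal, $V\cap W=\Sigma$, and $\dim V+\dim W=2r+4=\dim X_r+2$.

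Let $\tilde\Sigma$ be the normalization of $\Sigma$ in the given cover. It is a normal germ, and so are

$$\tilde V=\operatorname{Spec}\mathcal O_{\tilde\Sigma}[[u_1,\dots,u_r]],\qquad\tilde W=\operatorname{Spec}\mathcal O_{\tilde\Sigma}[[v_1,\dots,v_r]]. \tag{3.2}$$

The maps $\tilde V\to V$ and $\tilde W\to W$ are base changes of $\tilde\Sigma\to\Sigma$. Both are étale over $\Sigma^\circ$ and restrict there to $\tilde\Sigma^\circ$. Over the locus $x=y=z=0$, which has dimension $r\ge1$ in each of $V$ and $W$, their geometric fibres are single points. So both are pinched covers, and Theorem 1(2) shows that $X_r$ has no regular cover. ∎

The hypothesis $r\ge1$ enters only through $(*)$. It is needed, since for $r=0$ quotient singularities do have regular covers.

For $p=0$ or $p\ge7$, the simple singularities of even dimension $\ge4$ are the germs (3.1) with $g$ one of the usual equations of type $A$, $D$ or $E$.

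**Corollary.** *Let $p=0$ or $p\ge7$. A simple singularity of even dimension $\ge4$ has a regular cover if and only if $p>0$ and it is of type $A_{q-1}$, with $q$ a power of $p$.*

*Proof.* In these characteristics the local fundamental group of a rational double point of type $D$ or $E$ is nontrivial. That of $A_{m-1}$ is cyclic, of order the prime-to-$p$ part of $m$ [A]. So Theorem 3 excludes all cases but the stated one. For $g=xy+z^q$, a regular cover is given by

$$x=a^q,\quad y=b^q,\quad u_i=a_i^q,\quad v_i=b_i^q,\quad z=-\Big(ab+\sum a_ib_i\Big). \tag{3.3}$$

∎

Two examples show what the obstruction detects. Over $\mathbb C$, the link of the four-dimensional $E_8$ singularity is a homotopy sphere, so Theorem 3 is not a consequence of the homotopy type of the link.

In characteristic 5 there are two rational double points of type $E_8$, namely $z^2+x^3+y^5$ and $z^2+x^3+y^5+xy^4$. The suspensions of the first have regular covers, obtained by extracting fifth roots as in (3.3). The second has local fundamental group $\mathbb Z/5$ [A], so its suspensions have none.

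In odd dimension our results are incomplete. Consider an isolated singularity $h(x,y)+\sum_{i=1}^r u_iv_i=0$ with $r\ge1$. If $h$ has two branches $h_1,h_2$, then $\{h_1=0,\ v=0\}$ and $\{h_2=0,\ u=0\}$ meet only at the origin, and Theorem 1(1) rules out a regular cover. The unibranch types $A_{2j}$, $E_6$ and $E_8$ are not decided by these arguments.

## Appendix: Flag varieties with one cell in each dimension

The following is well known. We include a proof for completeness.

**Proposition A.** *Suppose $X=G/P$ has positive dimension and exactly one Schubert variety of each dimension. Then $X$ is a projective space, an odd-dimensional quadric, or the five-dimensional adjoint variety of $G_2$, which has degree $18$.*

*Proof.* There is one Schubert curve for each simple root not belonging to the Levi factor of $P$. So we may take $G$ simple and $P$ maximal, attached to a simple root $\alpha_1$ with fundamental weight $\mu_0$.

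Schubert varieties correspond to the weights $\mu$ in the Weyl orbit of $\mu_0$. If $\alpha$ is simple and $\langle\mu,\alpha^\vee\rangle>0$, then $s_\alpha\mu$ corresponds to a Schubert variety of dimension one higher. Distinct $\alpha$ give distinct weights. By hypothesis, then, each $\mu$ is positive on at most one simple coroot.

Let $\alpha_1,\dots,\alpha_i$ be a path without repetitions in the Dynkin diagram, and put $\mu_i=s_{\alpha_i}\cdots s_{\alpha_1}\mu_0$. Since the diagram is a tree, induction on $i$ shows that $\mu_i$ is positive on the coroot of every neighbour of $\alpha_i$ not on the path. So there is at most one such neighbour, and the diagram is a chain beginning at $\alpha_1$.

If the edge from $\alpha_i$ to $\alpha_{i+1}$ has multiplicity $m>1$, then

$$\langle\mu_{i+1},\alpha_i^\vee\rangle=(m-1)\langle\mu_{i-1},\alpha_i^\vee\rangle>0.$$

Hence there is no node $\alpha_{i+2}$: only the last edge can be multiple.

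This leaves $A_n$, $B_r$ and $C_r$ with their first node, and $G_2$ with either node. The first three give $\mathbb P^n$, $Q^{2r-1}$ and $\mathbb P^{2r-1}$. The two nodes of $G_2$ give $Q^5$ (see [D]) and the adjoint variety. For the latter, the multiplicities $c_j$ of (2.c.1) are the successive positive values $\langle\mu,\alpha^\vee\rangle$, namely $1,3,2,3,1$, with product $18$. ∎
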